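\documentclass[12pt,letterpaper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\KS}{\mathcal{KS}}
\newcommand{\QF}{\underline{\mathcal{QF}}_S}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
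\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Uniformization by Anosov homomorphisms\\ via the Cauchy integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives short proofs of the two main theorems of Dumas and Sanders \cite{DS21}. They concern compact quotients of domains in flag varieties by Anosov groups. They say that if the complement of the domain is small, then deforming the complex structure of the quotient amounts to deforming the group.

The model is the simultaneous uniformization theorem of Bers \cite{Ber60}, which identifies the space $\QF$ of quasi-Fuchsian groups of a closed surface $S$ with $\T(S)\times\T(\bar S)$. To first order, one passes from a complex structure to a group as follows \cite{Ahl64,Ber67}. Lift a Beltrami differential $\mu$ to the sphere and solve $\dbar u=\mu$ by a Cauchy integral. The vector field $u$ need not be invariant, and the differences $u-\gamma_*u$ form a cocycle with values in $\mathfrak{sl}(2,\C)$. We will carry out the same steps in a flag variety.

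Let $\F$ be a complex flag variety of dimension $N$, let $G=\Aut_0(\F)$, and let $\Gamma$ be a torsion-free hyperbolic group. Write $\A\subset\Hom(\Gamma,G)$ for the set of $P_A$-Anosov homomorphisms. A balanced ideal $I$ assigns to each $\rho\in\A$ a limit set $\Lambda_\rho^I\subset\F$, whose complement $\Omega_\rho^I$ has a compact quotient $\W_\rho^I$. These quotients are the fibers of the \emph{Anosov family}. The pair $(\rho,I)$ is \emph{$4$-small} if $\Lambda_\rho^I$ has zero Hausdorff measure in dimension $2N-4$. Definitions are recalled in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{DS21}}]\label{thm:inf}
Suppose $(\rho,I)$ is $4$-small, and let
\[
\KS_\rho:T_\rho\A=Z^1(\Gamma,\g_\rho)\longrightarrow H^1(\W_\rho^I,\Theta)
\]
be the Kodaira--Spencer map of the Anosov family. Then:
\begin{enumerate}
\item $\KS_\rho$ is surjective.
\item Its kernel is $B^1(\Gamma,\g_\rho)$.
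\item $H^0(\W_\rho^I,\Theta)\simeq H^0(\Gamma,\g_\rho)=\Lie Z_G(\rho(\Gamma))$.
\end{enumerate}
\end{thm}

No smoothness of $\A$ at $\rho$ is assumed. In particular, $\W_\rho^I$ is infinitesimally rigid exactly when $H^1(\Gamma,\g_\rho)=0$, which is \cite[Corollary 1.2]{DS21}.

The second theorem compares the character variety of a surface group with the Teichm\"uller space of $\W_\rho^I$.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{DS21}}]\label{thm:loc}
Let $\Gamma=\pi_1S$, where $S$ is a closed oriented surface of genus at least two. Suppose $G$ is simple and not of type $A_1,A_2,A_3$ or $B_2$, and let $I$ be a balanced ideal of type $(P_A,\F)$. There is a connected $G$-invariant open set $\U\subset\A$, consisting of smooth points with $\Omega_\rho^I\neq\emptyset$, with the following properties.
\begin{enumerate}
\item Every $G$-quasi-Fuchsian and every $G$-Hitchin homomorphism belongs to $\U$.
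\item $G$ acts freely and properly on $\U$, and the manifold $\underline{\U}=\U/G$ is $1$-connected.
\item For each $\rho\in\U$, the classifying map $f:\underline{\U}\to\T(\W_\rho^I)$ is a homeomorphism onto an open set. In particular it is locally surjective.
\item With the resulting complex structure on the image of $f$, the Bers isomorphism fits into a commutative square of holomorphic maps
\[
\begin{tikzcd}
\QF \ar[r,"\simeq"] \ar[d] & \T(S)\times\T(\bar S) \ar[d]\\
\underline{\U} \ar[r,"f"] & \T(\W_\rho^I).
\end{tikzcd}
\]
\end{enumerate}
\end{thm}

In \cite{DS21}, the assertion about Hitchin homomorphisms excludes the types $F_4$, $E_6$, $E_7$ and $E_8$, a restriction the authors expected to be unnecessary. Our argument does not need it.

\subsection{Comparison with earlier work}

The proof of Theorem~\ref{thm:inf} in \cite{DS21} identifies $\KS_\rho$ with an edge map of the Grothendieck spectral sequence, by constructing a morphism between two double complexes. It then quotes Harvey's theorem on removable singularities of cohomology classes \cite{Har74}. We replace the first step by the formula $\KS_\rho(c)=[\dbar u]$, and the second by two Cauchy integrals in one variable. The complete proof occupies Sections~\ref{sec:ks} and~\ref{sec:small}. Apart from textbook complex analysis, it uses only Bott's theorem that $H^1(\F,\Theta)=0$, which is also used in \cite{DS21}.

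For Theorem~\ref{thm:loc}, the proof in \cite{DS21} needs $4$-smallness on a whole open set, and obtains it from the dimension theory of Pozzetti, Sambarino and Wienhard \cite{PSW21}. It also uses extension theorems for meromorphic maps due to Chirka and Ivashkovich. We use none of these. Smallness is needed only at the quasi-Fuchsian and Hitchin points themselves, because the two consequences of it that matter are open conditions. Biholomorphisms are extended through their action on vector fields. We retain Kuranishi's theorem, a combinatorial bound from \cite{DS20}, and the standard facts about surface group representations listed in Section~\ref{sec:surface}. We also supply proofs of two points that \cite{DS21} treats in a sentence each: the exclusion of outer automorphisms, and the choice of a $1$-connected neighborhood.

Several ingredients are classical. The conclusions of Theorem~\ref{thm:ext} are due to Shiffman \cite{Shi68} and Harvey \cite{Har74}. We prove its first part by the usual argument, and its second by the cutoff method of Ehrenpreis \cite{Ehr61}, as presented in \cite[\S2.3]{Hor}. Extension theorems were applied to complex Schottky groups by L\'arusson \cite{Lar98}, Seade--Verjovsky \cite{SV03} and Miebach--Oeljeklaus \cite{MO19}; the last two papers study deformations. Lemma~\ref{lem:curve} is an elementary case of the principle that sections extend from neighborhoods of suitable subvarieties of homogeneous spaces, for which see \cite{Kol13}. The rectifiability of positive curves, reproved in Lemma~\ref{lem:small}, is known \cite{BILW05,Yao25}.

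\subsection{Outline}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ks} computes the Kodaira--Spencer map, and Section~\ref{sec:small} proves Theorem~\ref{thm:inf}. Section~\ref{sec:teich} gives criteria for a classifying map to be open and injective. Section~\ref{sec:surface} applies them to prove Theorem~\ref{thm:loc}, using a topological lemma from the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flag varieties}

As in \cite{DS21}, the group $G$ is always $\Aut_0(\F)$. It is semisimple of adjoint type, and we identify its Lie algebra $\g$ with $H^0(\F,\Theta)$, where $\Theta$ denotes the holomorphic tangent bundle. Under this identification $\Ad(g)$ is the pushforward $g_*$. Bott \cite{Bot57} proved that
\begin{equation}\label{eq:bott}
H^1(\F,\Theta)=0.
\end{equation}

Write $\F=G/P_D$, and choose a maximal torus and a Borel subgroup $T<B<P_D$. Let $B^-$ be the opposite Borel subgroup, $W$ the Weyl group, $w_0$ its longest element, and $W_D<W$ the Weyl group of $P_D$. The Schubert varieties $X_w=\overline{BwP_D}/P_D$ are indexed by $W/W_D$, and their classes form a basis of $H_*(\F)$.

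\subsection{The Anosov family}

Fix a symmetric parabolic subgroup $P_A\supset B$, with Weyl group $W_A$. The $P_A$-Anosov homomorphisms form a $G$-invariant open subset $\A$ of the analytic space $\Hom(\Gamma,G)$. Each $\rho\in\A$ has an equivariant limit map $\xi_\rho:\partial\Gamma\to G/P_A$, which varies continuously with $\rho$ \cite{GW12}.

A \emph{balanced ideal of type $(P_A,\F)$} is a subset $I\subset W$ that is downward closed in the Bruhat order and satisfies $W_AIW_D=I$ and $W=I\sqcup w_0I$. We fix one and omit it from the notation. Put $\Phi=\bigcup_{w\in I}X_w$, and $\Phi_x=g\Phi$ for $x=gP_A$. Then
\[
\Lambda_\rho=\bigcup_{t\in\partial\Gamma}\Phi_{\xi_\rho(t)},\qquad
\Omega_\rho=\F\setminus\Lambda_\rho,\qquad
\W_\rho=\rho(\Gamma)\backslash\Omega_\rho .
\]
The action on $\Omega_\rho$ is free, properly discontinuous and cocompact \cite{KLP18}.

The set $\{(x,\rho):x\in\Omega_\rho\}$ is open in $\F\times\A$, and $\Gamma$ acts on it by
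\begin{equation}\label{eq:action}
\gamma\cdot(x,\rho)=(\rho(\gamma)x,\rho).
\end{equation}
The quotient $\W$ is the total space of the Anosov family. This family is $G$-equivariant, and over the smooth points of $\A$ it is a smooth fiber bundle; see \cite[Theorem 9.12]{GW12} and \cite[\S5]{DS20}.

\subsection{Hausdorff measure}

A subset $E$ of a complex $n$-manifold is \emph{$k$-small} if $\Hm^{2n-k}(E)=0$, where $\Hm^s$ is Riemannian Hausdorff measure. For $k\geq 2n$ this means that $E$ is empty. A $4$-small set is $2$-small, and a $2$-small set has dense complement. We use two facts that follow directly from the definition of $\Hm^s$.
\begin{itemize}
\item[(H1)] Smooth maps send $\Hm^s$-null sets to $\Hm^s$-null sets.
\item[(H2)] If $Z$ is $\Hm^s$-null, then $Z\times\R^m$ is $\Hm^{s+m}$-null.
\end{itemize}

\section{The Kodaira--Spencer map}\label{sec:ks}

Fix $\rho\in\A$ with $\Omega_\rho\ne\emptyset$, and write $\gamma_*$ for $\rho(\gamma)_*$. The Zariski tangent space $T_\rho\A$ is identified with the space $Z^1(\Gamma,\g_\rho)$ of maps $c:\Gamma\to\g$ satisfying $c(\gamma\delta)=c(\gamma)+\gamma_*c(\delta)$, by the rule $c(\gamma)=\dot\rho(\gamma)\rho(\gamma)^{-1}$.

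The Zariski tangent spaces of $\W$ along $\W_\rho$ form a holomorphic vector bundle in an exact sequence
\[
0\to\Theta_{\W_\rho}\to T\W|_{\W_\rho}\to T_\rho\A\otimes\mathcal O_{\W_\rho}\to0,
\]
and $\KS_\rho$ is by definition the connecting homomorphism. Thus $\KS_\rho(c)$ is the Dolbeault class of $\dbar s$, for any smooth section $s$ of the middle bundle that lifts the constant section $c$. Such lifts exist by a partition of unity.

Following Ahlfors and Bers, call a smooth $(1,0)$ vector field $u$ on $\Omega_\rho$ a \emph{potential} for $c$ if
\begin{equation}\label{eq:pot}
u-\gamma_*u=c(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{prop}\label{prop:ks}
Every cocycle $c$ has a potential. For any potential $u$, the form $\dbar u$ descends to $\W_\rho$ and represents $\KS_\rho(c)$. Moreover, $\KS_\rho(c)=0$ if and only if $c$ has a holomorphic potential.
\end{prop}

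\begin{proof}
The pullback of $T\W|_{\W_\rho}$ to $\Omega_\rho$ is $\Theta\oplus T_\rho\A$. Differentiating \eqref{eq:action} shows that $\gamma$ acts on it by
\[
(v,c)\longmapsto(\gamma_*v+c(\gamma),\,c).
\]
A section $(u,c)$ is therefore invariant exactly when \eqref{eq:pot} holds. So potentials are the same as smooth lifts of $c$, and $\dbar(u,c)=(\dbar u,0)$. Finally, the class of $\dbar u$ vanishes if and only if $\dbar u=\dbar v$ for an invariant field $v$, that is, if and only if some potential $u-v$ is holomorphic.
\end{proof}

\section{Small limit sets and first-order deformations}\label{sec:small}

It remains to solve $\dbar u=\mu$ on $\Omega_\rho$ and to determine the holomorphic vector fields there.

\begin{thm}\label{thm:ext}
Let $V$ be a holomorphic vector bundle on a complex manifold $X$, and let $E\subset X$ be closed.
\begin{enumerate}
\item If $E$ is $2$-small, every holomorphic section of $V$ over $X\setminus E$ extends uniquely to $X$.
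\item If $E$ is $4$-small and $H^1(X,V)=0$, every smooth $\dbar$-closed $V$-valued $(0,1)$-form on $X\setminus E$ is $\dbar$-exact.
\end{enumerate}
\end{thm}

\begin{proof}
Let $n=\dim X$ and $\Delta_r=\{z\in\C:|z|<r\}$. Take a chart centered at any given point, over which $V$ is trivial. By (H1), the image of $E\setminus\{0\}$ in $\CP^{n-1}$ has measure zero. Hence some complex line through $0$ misses $E\setminus\{0\}$. Use it as the $z$-axis of linear coordinates $(z,w)\in\C\times\C^{n-1}$. Since $E$ is closed, we can rescale and shrink the chart to $\Delta_4\times D$, with $D$ a polydisc, so that within this chart
\[
E\subset\Delta_1\times D .
\]
The projection $E'$ of this part of $E$ to $D$ is then closed in $D$.

(i) By (H1), $E'$ has measure zero. Given a holomorphic section $h$ off $E$, the integral
\[
\frac1{2\pi i}\int_{|\zeta|=2}\frac{h(\zeta,w)}{\zeta-z}\,d\zeta
\]
is holomorphic on $\Delta_2\times D$. It equals $h(z,w)$ when $w\notin E'$, and so by continuity it equals $h$ off $E$. These local extensions are unique by density, so they patch together.

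(ii) Now $\Hm^{2n-4}(E')=0$, so $\C\times E'$ is $2$-small by (H2). Let $\mu$ be the given form. We first solve $\dbar u=\mu$ on $(\Delta_2\times D)\setminus E$.

The set $\{1<|z|<4\}\times D$ is a product of plane domains that misses $E$, so on it $\mu=\dbar v$ for some $v$. Choose a smooth function $\chi(z)$ equal to $0$ for $|z|\leq2$ and to $1$ for $|z|\geq3$, and put
\[
\nu=\mu-\dbar(\chi v)=\nu_0\,d\bar z+\sum_j\nu_j\,d\bar w_j .
\]
This form vanishes for $|z|\geq3$, so it extends by zero to a smooth $\dbar$-closed form on $\C\times(D\setminus E')$. On that set define
\[
u(z,w)=\frac1\pi\int_\C\frac{\nu_0(z-\zeta,w)}{\zeta}\,dA(\zeta).
\]
Since $1/\pi\zeta$ is a fundamental solution of $\partial_{\bar\zeta}$, we have $\partial_{\bar z}u=\nu_0$. Since $\partial_{\bar w_j}\nu_0=\partial_{\bar z}\nu_j$ and $\nu_j$ has compact support in $z$, we also have $\partial_{\bar w_j}u=\nu_j$. Thus $\dbar u=\nu=\mu$ on $\Delta_2\times(D\setminus E')$.

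Near any point of $(\Delta_2\times D)\setminus E$, write $\mu=\dbar u'$ by Dolbeault's lemma. Then $u-u'$ is holomorphic off the closed $2$-small set $\C\times E'$, and extends across it by (i). Hence $u$ extends to a smooth solution on $(\Delta_2\times D)\setminus E$.

We now have an open cover $\{O_a\}$ of $X$ and solutions $u_a$ on $O_a\setminus E$. By (i), the differences $u_a-u_b$ extend to a holomorphic cocycle on this cover. As $H^1(X,V)=0$, they can be written as $h_a-h_b$ with $h_a$ holomorphic on $O_a$. The sections $u_a-h_a$ patch to a solution on $X\setminus E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Apply Theorem~\ref{thm:ext} to $X=\F$, $V=\Theta$ and $E=\Lambda_\rho$. Its first part gives $H^0(\Omega_\rho,\Theta)=\g$, and taking $\Gamma$-invariants proves (iii).

By Proposition~\ref{prop:ks}, a cocycle $c$ lies in the kernel of $\KS_\rho$ if and only if $c(\gamma)=u-\gamma_*u$ for some $u\in H^0(\Omega_\rho,\Theta)=\g$. This proves (ii).

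For (i), represent a class in $H^1(\W_\rho,\Theta)$ by an invariant $\dbar$-closed form $\mu$ on $\Omega_\rho$. By \eqref{eq:bott} and Theorem~\ref{thm:ext}(ii), we have $\mu=\dbar u$. Since $\mu$ is invariant, $c(\gamma)=u-\gamma_*u$ is holomorphic, so it lies in $\g$. Then $c$ is a cocycle with potential $u$, and $\KS_\rho(c)=[\mu]$.
\end{proof}

\section{Classifying maps to Teichm\"uller space}\label{sec:teich}

The Teichm\"uller space $\T(M)$ of a closed oriented manifold $M$ is the space of compatible complex structures, with the $C^\infty$ topology, modulo diffeomorphisms isotopic to the identity. Consider a holomorphic family of compact manifolds over a $1$-connected complex manifold. Trivializing along paths identifies each fiber with a reference fiber $M$, uniquely up to isotopy. This defines the continuous \emph{classifying map} from the base to $\T(M)$.

\subsection{Openness}

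We use Kuranishi's theorem in the following form; see \cite{Kur65} and \cite[\S3.1]{Mee19}. For each complex structure $J_0$ on $M$ there is a continuous map $\kappa$ from a neighborhood of $J_0$ to $H^1((M,J_0),\Theta)$, with $\kappa(J_0)=0$, such that:
\begin{itemize}
\item structures with the same image under $\kappa$ define the same point of $\T(M)$;
\item a holomorphic family over a manifold, with fiber $(M,J_0)$ at $b$, has a smooth trivialization $(J_t)$ near $b$ for which $t\mapsto\kappa(J_t)$ is holomorphic with differential $\KS_b$ at $b$.
\end{itemize}

\begin{lem}\label{lem:open}
For a holomorphic family of compact manifolds over a complex manifold, the set of points $b$ where $\KS_b$ is surjective is open. On this set the locally defined classifying maps are open.
\end{lem}

\begin{proof}
Fix a Hermitian metric on the total space. Near $b$, represent the images under $\KS_t$ of the coordinate vectors by forms $\mu_1(t),\dots,\mu_m(t)$ depending smoothly on $t$. Then $\KS_t$ fails to be surjective exactly when some harmonic form of $L^2$ norm one is orthogonal to every $\mu_j(t)$. If this happens along a sequence $t_k\to b$, elliptic estimates give a subsequence of these forms converging to such a form at $b$. So the set where surjectivity fails is closed.

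If $\KS_b$ is surjective, then $t\mapsto\kappa(J_t)$ maps any neighborhood of $b$ onto a set containing an open neighborhood $O$ of $0$. The classifying map therefore takes that neighborhood of $b$ onto a set containing the image of $\kappa^{-1}(O)$ in $\T(M)$. This image is open, since the quotient map of a group action is open.
\end{proof}

\subsection{Extending biholomorphisms}

For injectivity we need a condition on a domain $\Omega\subset\F$ that is stable under perturbation and implies $H^0(\Omega,\Theta)=\g$.

Choose $\lambda:\C^*\to T$ pairing positively with every positive root. Let $O_0$ and $O_\infty$ be the open orbits of $B$ and $B^-$ in $\F$. Then $\lambda(t)y\to x_0=w_0P_D$ as $t\to0$, locally uniformly for $y\in O_0$. Likewise $\lambda(t)y\to x_\infty=eP_D$ as $t\to\infty$, locally uniformly for $y\in O_\infty$. The complement of $O_0\cup O_\infty$ has complex codimension at least two, since a component of codimension one would be invariant under both $B$ and $B^-$, and hence under $G$. Fix $x\in O_0\cap O_\infty$ and consider the compact curve
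\[
C=\{x_0,x_\infty\}\cup\lambda(\C^*)x .
\]

\begin{lem}\label{lem:curve}
\leavevmode
\begin{enumerate}
\item The complement of a closed $2$-small set $E\subset\F$ is connected and contains a translate of $C$.
\item If a connected open set $\Omega\subset\F$ contains a translate of $C$, then $H^0(\Omega,\Theta)=\g$.
\item Any biholomorphism $h:\Omega\to\Omega'$ between two such sets extends to an automorphism of $\F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Locally constant functions on $\F\setminus E$ extend holomorphically by Theorem~\ref{thm:ext}(i), so they are constant. By (H2), the set $Z_y=\{g\in G:gy\in E\}$ is $2$-small for each $y\in\F$. The set of $g$ for which $gC$ meets $E$ is $Z_{x_0}\cup Z_{x_\infty}\cup Z_x\lambda(\C^*)$, which has measure zero by (H1) and (H2).

(ii) We may assume $C\subset\Omega$. Let $v$ be a holomorphic vector field on $\Omega$. For $k\in\mathbb Z$, put
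\[
v_k(y)=\frac1{2\pi i}\int_{|t|=r}(\lambda(t)^*v)(y)\,\frac{dt}{t^{k+1}}\ \in\ T_y\F .
\]
Taking $r$ sufficiently small, locally in $y$, defines a holomorphic vector field on $O_0$. Taking $r$ sufficiently large defines one on $O_\infty$. For $y$ near $x$ the whole orbit $\lambda(\C^*)y$ lies in $\Omega$, so there the two fields agree, and $v=\sum_kv_k$ by Laurent expansion at $t=1$.

The two fields therefore agree on the connected set $O_0\cap O_\infty$, and extend to an element of $\g$ by Theorem~\ref{thm:ext}(i). Near $x$, the field $v$ is thus a pointwise limit of elements of the finite-dimensional space $\g$. So it coincides with an element of $\g$ near $x$, and hence on $\Omega$.

(iii) By (ii), $h_*$ is an automorphism of $\g$. It integrates to an automorphism $\sigma$ of the adjoint group $G$. Fields vanishing at $y$ are sent to fields vanishing at $h(y)$, so the stabilizers satisfy $\sigma(G_y)=G_{h(y)}$ for all $y\in\Omega$. Fix $y_0\in\Omega$. Then $\hat h(gy_0)=\sigma(g)h(y_0)$ defines an automorphism of $\F$, and $G_{\hat h(y)}=\sigma(G_y)$ for all $y$. A point of $\F$ is determined by its stabilizer, so $\hat h=h$ on $\Omega$.
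\end{proof}

\section{Surface groups}\label{sec:surface}

We now assume the hypotheses of Theorem~\ref{thm:loc}. A $B$-Anosov homomorphism is $P_A$-Anosov, and the two points of view give the same domain $\Omega_\rho$. We may therefore take $P_A=B$.

Let $\iota:\PSL(2,\C)\to G$ be the principal embedding. A homomorphism is \emph{$G$-quasi-Fuchsian}, respectively \emph{$G$-Fuchsian}, if it is conjugate to $\iota\circ\rho_0$ with $\rho_0$ quasi-Fuchsian, respectively Fuchsian. It is \emph{$G$-Hitchin} if it is conjugate to a deformation of a $G$-Fuchsian homomorphism within the split real form. It is \emph{good} if its image has trivial centralizer and lies in no proper parabolic subgroup. We use the following known facts.

\begin{itemize}
\item[(S1)] The good homomorphisms form an open set of smooth points of $\Hom(\Gamma,G)$. The action of $G$ on this set is free and proper, and the quotient is open in the character variety $\X(\Gamma,G)$ \cite{Gol84,JM87,Sik12}.

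\item[(S2)] For quasi-Fuchsian $\rho_0$, the homomorphism $\iota\circ\rho_0$ is $B$-Anosov. Its limit map is $\psi\circ\xi_{\rho_0}$, where $\psi:\CP^1\to G/B$ is an $\iota$-equivariant holomorphic map taking distinct points to opposite flags \cite{DS20}. It is good, because its Zariski closure is the principal subgroup \cite{Kos59}.

\item[(S3)] $G$-Hitchin homomorphisms are good. Their classes form a closed subset of $\X(\Gamma,G)$ homeomorphic to a Euclidean space \cite[\S\S5, 7]{Hit92}.

\item[(S4)] A $G$-Hitchin homomorphism $\rho$ is $B$-Anosov, each $\Ad\rho(\gamma)$ has positive eigenvalues, and $\xi_\rho$ is positive \cite{FG06,GLW21}. To state what we need from positivity, let $U$ be the unipotent radical of $B$, with simple root vectors $e_\alpha$. After conjugating $\rho$ and identifying $\partial\Gamma$ minus a point with $\R$, we have $\xi_\rho(t)=u(t)w_0B$, where $u:\R\to U$ is continuous. For $s<t$, the element $u(s)^{-1}u(t)$ is a product of elements $\exp(ae_\alpha)$ with $a>0$.

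\item[(S5)] For the types under consideration, $I$ contains all elements of length at most two \cite[Theorem 4.1]{DS20}. Since $I\cap w_0I=\emptyset$, it follows that $\dim_\C\Phi\leq N-3$.
\end{itemize}

\begin{lem}\label{lem:small}
If $\rho$ is $G$-quasi-Fuchsian or $G$-Hitchin, then $\Lambda_\rho$ is $4$-small.
\end{lem}

\begin{proof}
Let $\Xi=\xi_\rho(\partial\Gamma)$. Using local sections of $G\to G/B$, we cover $\Lambda_\rho$ by countably many smooth images of sets $Z\times\C^\ell$, where $Z\subset\Xi$ and $\C^\ell$ is a Schubert cell of $\Phi$. By (S5), (H1) and (H2), it suffices to show that $\Hm^2(\Xi)=0$.

In the quasi-Fuchsian case, $\Xi$ is a smooth image of a quasicircle, and quasicircles have zero area.

In the Hitchin case, give $U$ a left-invariant Riemannian metric with $|e_\alpha|=1$. Let $\tau:U\to\C$ be the homomorphism with $\tau(\exp(ae_\alpha))=a$ for every simple root $\alpha$. By (S4) and the triangle inequality,
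\[
d(u(s),u(t))\leq\tau(u(t))-\tau(u(s))\qquad(s<t).
\]
So $u$ has finite length on compact intervals, and again $\Hm^2(\Xi)=0$.
\end{proof}

The group $\Aut(\F)$ may be disconnected. The next lemma lets us recognize its identity component.

\begin{lem}\label{lem:inner}
Let $\rho$ be $G$-Fuchsian. If $h\in\Aut(\F)$ fixes every class in the image of $H_*(\Omega_\rho)\to H_*(\F)$, then $h\in G$.
\end{lem}

\begin{proof}
The $T$-invariant projective set $\Phi\cap w_0\Phi$ has no $T$-fixed point, because $I\cap w_0I=\emptyset$. It is therefore empty, so $\Phi_p\cap\Phi_q=\emptyset$ whenever $p$ and $q$ are opposite flags. By (S2), some flag $p$ is opposite to the entire limit curve, and then $\Phi_p\subset\Omega_\rho$. Since $G$ acts trivially on homology, $h$ fixes $[X_w]$ for all $w\in I$.

After multiplying $h$ by an element of $G$, we may assume that conjugation by $h$ is a diagram automorphism $\sigma$ of $(G,B,T)$. Then $h$ fixes the unique $B$-fixed point of $\F$, so $\sigma(P_D)=P_D$ and $h(X_w)=X_{\sigma(w)}$. Hence $\sigma$ fixes the coset $wW_D$ for each $w\in I$. As $\sigma(w_0)=w_0$ and $W=I\cup w_0I$, it fixes every coset.

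Let $\omega$ be the sum of the fundamental weights fixed by $W_D$. Then $\sigma(\omega)=\omega$, so $\sigma$ fixes each point of $W\omega$. This orbit spans the weight space because $G$ is simple. Thus $\sigma$ is trivial and $h$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Let $\V$ be the set of good $B$-Anosov homomorphisms $\eta$ such that $\Omega_\eta$ contains a translate of $C$ and $\KS_\eta$ is surjective. This set is $G$-invariant. It is open by compactness of $C$ and Lemma~\ref{lem:open}. It contains the $G$-quasi-Fuchsian and $G$-Hitchin homomorphisms, by Lemma~\ref{lem:small}, Lemma~\ref{lem:curve}(i) and Theorem~\ref{thm:inf}.

By Lemma~\ref{lem:nbhd}, the classes of these homomorphisms have a $1$-connected open neighborhood $\underline\U$ in $\V/G$. Its preimage $\U$ is connected because $G$ is. Together with (S1), this gives (i) and (ii).

Since $G$ acts freely and properly, $\W|_\U/G$ is a holomorphic family over $\underline\U$. Let $f$ be its classifying map. The composition of $f$ with $\U\to\underline\U$ is open by Lemma~\ref{lem:open}, so $f$ is open.

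To prove injectivity, trivialize $\W$ along a path $\eta_t$ in $\U$ from $\eta$ to $\eta'$. This gives diffeomorphisms $\varphi_t:\W_\eta\to\W_{\eta_t}$. They lift to equivariant diffeomorphisms $\tilde\varphi_t:\Omega_\eta\to\Omega_{\eta_t}$, starting at the identity. Since $\U$ contains the $G$-Fuchsian homomorphisms, it follows that every $\Omega_\eta$ with $\eta\in\U$ is connected and has the same image in $H_*(\F)$ as a $G$-Fuchsian domain.

Now suppose $f([\eta])=f([\eta'])$. This means that $\varphi_1$ is isotopic to a biholomorphism. Lifting the isotopy, we obtain a biholomorphism $h:\Omega_\eta\to\Omega_{\eta'}$ with
\[
h\circ\eta(\gamma)=\eta'(\gamma)\circ h\qquad(\gamma\in\Gamma).
\]
As a map into $\F$, it is homotopic to $\tilde\varphi_1$ and hence to the inclusion. By Lemma~\ref{lem:curve}(iii), $h$ extends to an automorphism of $\F$. By Lemma~\ref{lem:inner}, this automorphism lies in $G$. Thus $[\eta]=[\eta']$, which proves (iii).

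For (iv), the left vertical map is induced by $\iota$ and is holomorphic. The right vertical map is the composition of the inverse of the Bers isomorphism, the left vertical map, and $f$.
\end{proof}

\begin{remark}
If $\Aut(\F)$ is connected, Lemma~\ref{lem:inner} is not needed, and the proof of (iii) works for any $\Gamma$. It shows that the classifying map is an open embedding on each $1$-connected open set of classes of good, smooth, $4$-small homomorphisms. This recovers the auxiliary result \cite[Theorem 7.1]{DS21} for such $\F$. For general $\Gamma$ and disconnected $\Aut(\F)$, we do not claim injectivity.
\end{remark}

\appendix
\section{Appendix: simply connected neighborhoods}

Keep the notation of Section~\ref{sec:surface}. Let $\mathcal M\subset\X(\Gamma,G)$ be the manifold of good $B$-Anosov classes. Let $Q$ and $H$ be its subsets of $G$-quasi-Fuchsian and $G$-Hitchin classes.

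\begin{lem}\label{lem:nbhd}
Every open neighborhood of $Q\cup H$ in $\mathcal M$ contains a $1$-connected open neighborhood of $Q\cup H$.
\end{lem}

\begin{proof}
The trace of $\Ad\iota(g)$ is a nonconstant polynomial in $\tr^2g$. Hence the map $j:\X(\Gamma,\PSL(2,\C))\to\X(\Gamma,G)$ induced by $\iota$ is proper. Every simple root restricts to the positive root of the principal subgroup, so $\iota\circ\rho_0$ is $B$-Anosov only if $\rho_0$ is Anosov, that is, quasi-Fuchsian. Thus $j^{-1}(\mathcal M)=\QF$. The map $j$ is injective on $\QF$, because quasi-Fuchsian groups are Zariski dense and the principal subgroup is its own normalizer. It follows that $Q$ is a closed analytic subset of $\mathcal M$ homeomorphic to $\QF$, which is contractible.

By (S3), $H$ is also closed and contractible. It is semialgebraic, being a polynomial image of a union of components of a real algebraic set.

If $\iota\circ\rho_0$ is both $G$-quasi-Fuchsian and $G$-Hitchin, then by (S4) every nontrivial element of $\rho_0(\Gamma)$ has positive real multiplier. Such a group preserves a disc \cite[Theorem 5.2.1]{Bea83}, so it is Fuchsian. Hence $Q\cap H$ is the $G$-Fuchsian locus, a connected copy of $\T(S)$.

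By \L ojasiewicz's theorem \cite{Loj64}, a real-analytic manifold has a locally finite triangulation in which finitely many given closed semianalytic sets are subcomplexes. Apply this to $Q$ and $H$ in the given neighborhood. Van Kampen's theorem shows that $Q\cup H$ is $1$-connected. Its open star in the second barycentric subdivision deformation retracts onto it, and is the required neighborhood.
\end{proof}

\end{document}
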